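\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tz}{\mathtt{0}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Symmetric bimodules via coinduction]
{Simple transitive $2$-representations\\ of symmetric bimodules via coinduction}
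\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazorchuk, Miemietz and Zhang which
classifies simple transitive $2$-representations of the $2$-category of projective
symmetric bimodules. Fiatness and $\mathcal{H}$-cell reduction are replaced by the
Yoneda lemma and the adjunction between a projective module and its dual.
The proof also applies to algebras which are not self-injective and to groups
which are not abelian.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Finitary $2$-categories, which go back to \cite{MM1}, provide a framework for
categorifying finite dimensional algebras. The part of simple modules is played by the
simple transitive $2$-representations of \cite{MM5}. For fiat $2$-categories, in which
all $1$-morphisms have biadjoints, the standard tool for classifying these is
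$\mathcal{H}$-cell reduction, see \cite[Theorem~15]{MMMZ}, \cite[Theorem~4.32]{MMMTZ}
and the recent survey \cite{Mi}. That tool rests on the realization of
$2$-representations by coalgebra $1$-morphisms in an abelianization.

Given a finite abelian group $G$ of automorphisms of a finite dimensional algebra $A$,
Mazorchuk, Miemietz and Zhang defined in \cite{MMZ2} the $2$-category $\cG_A$ of projective
symmetric bimodules. Their classification theorem \cite[Theorem~17]{MMZ2} assumes that $A$
is basic and weakly symmetric, with a $G$-invariant complete set of primitive idempotents.
It says that simple transitive $2$-representations of $\cG_A$ with any given apex
correspond to pairs $(K,\omega)$, where $K$ is a subgroup of $G$ and
$\omega\in H^2(K,\Bbbk^*)$. Their proof establishes fiatness by explicit
computations, applies $\mathcal{H}$-cell reduction three times, and concludes with Ostrik's
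classification \cite{Os} of module categories over $\Rep(G)$. An extension to
self-injective algebras is indicated in \cite[Remark~18]{MMZ2}. Hristova and Miemietz
\cite{HM} later treated non-abelian groups, again for self-injective algebras.
For non-self-injective $A$ and trivial $G$, the classification is the main result
of \cite{MMZ1}, where it is proved by lifting $2$-representations to homotopy categories.

Here we give a direct proof, which needs none of the above assumptions on $A$ and works for
non-abelian $G$. As in \cite{MMZ2}, we add to $\cG_A$ an object corresponding to the
algebra $\Bbbk$, whose endomorphisms form $\Rep(G)$. The new point is that the enlarged
$2$-category always contains enough adjunctions to compare its objects, since a
projective left module is left adjoint to its dual. The Yoneda lemma extends a
simple transitive $2$-representation from one side to the other, and the adjunction shows
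that the extension is unique. Hence the classification for the cell of projective bimodules
does not depend on $A$. We then read off the answer from the algebra of functions on $G$,
so that Ostrik's classification is obtained along the way. The remaining cells are handled by
a nilpotency argument. Apart from elementary algebra, the only
inputs are strictification, the Yoneda lemma and Shapiro's lemma.

Several ingredients have predecessors. Theorem~\ref{thmres} is modelled on the
correspondence between simple modules over an algebra $R$ and over $eRe$, see
\cite[Section~6.2]{Gr}, an analogy which also underlies \cite{MMMZ}. Transporting module
categories by means of categories of module functors is standard for
tensor categories, see \cite[Section~7.12]{EGNO}; for a different approach to Morita
theory without adjoints, see \cite{St}. Equivariant bimodules are used in this context in
\cite{HM}. The passage from $\Rep(G)$ to $G$-graded vector spaces and the cocycle
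computation in Subsection~\ref{s4.4} are the usual ones, cf.\ \cite{Os} and
\cite[Example~7.4.10]{EGNO}.

Section~\ref{s2} fixes terminology. Section~\ref{s3} contains the general restriction
argument. In Section~\ref{s4} we apply it to symmetric bimodules, obtain the
classification as Theorem~\ref{thmmain}, and write down the resulting $2$-representations.

\section{Preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

Throughout, $\Bbbk$ is an algebraically closed field and $\otimes$ means $\otimes_{\Bbbk}$.
Algebras and modules are finite dimensional and functors are $\Bbbk$-linear.
The {\em additive closure} of a family of objects consists of the summands of
their finite direct sums. An {\em additive generator} of a category is an object whose
additive closure is the whole category.

\subsection{Finitary $2$-categories and their $2$-representations}\label{s2.2}

A small $\Bbbk$-linear additive category is {\em finitary} if it is idempotent complete, has
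finite dimensional morphism spaces and has an additive generator. A $\Bbbk$-linear
$2$-category $\cC$ is {\em finitary} if it has finitely many objects, finitary morphism
categories and indecomposable identities $\mathbbm{1}_{\ti}$.

A {\em $2$-representation} $\bM$ of $\cC$ is a $\Bbbk$-linear $2$-functor to $\Bbbk$-linear
additive categories. It is {\em finitary} if all $\bM(\ti)$ are. We write $\rF X$ for
$\bM(\rF)(X)$ and $\alpha_X$ for $\bM(\alpha)_X$. Strong transformations from $\bM$ to $\bN$
and their modifications form a category $\Hom_{\cC}(\bM,\bN)$. A transformation is an
equivalence if all its components are. As usual, we tacitly replace bicategories and
pseudofunctors by their strictifications, see \cite[Section~2]{MMMTZ}.

Set $\mathbf{P}_{\ti}:=\cC(\ti,{}_-)$. The {\em Yoneda lemma}, see \cite[Lemma~3]{MM3}, says that
\begin{displaymath}
\bN(\ti)\to\Hom_{\cC}(\mathbf{P}_{\ti},\bN),\qquad X\mapsto(\rH\mapsto \rH X),
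\end{displaymath}
is an equivalence, with quasi-inverse given by evaluation at $\mathbbm{1}_{\ti}$.

A non-zero finitary $2$-representation $\bM$ is {\em simple transitive} if it has no
non-zero proper $\cC$-invariant ideal. In this case, if $\bM(\ti)\neq 0$, then
\begin{equation}\label{eqtrans}
\text{each object of $\bM(\tj)$ is a summand of some $\rF X$,
with $\rF\in\cC(\ti,\tj)$, $X\in\bM(\ti)$.}
\end{equation}
Indeed, the morphisms factoring through such objects $\rF X$ form a non-zero invariant ideal,
which must contain all identities.

\subsection{Cells}\label{s2.3}

For indecomposable $1$-morphisms, $\rF'\geq_J\rF$ means that $\rF'$ is a summand of
some $\rH\rF\rH'$. The equivalence classes of this preorder are the {\em two-sided cells}.
The {\em apex} of a simple transitive $2$-representation is the greatest two-sided cell
which it does not annihilate, see \cite[Subsection~3.2]{CM}.

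\section{Restriction and coinduction}\label{s3}

Let $\cC$ be a finitary $2$-category and $S$ a non-empty set of its objects. Denote by
$\cC_S$ the $1$- and $2$-full $2$-subcategory on $S$, and by $\bM|_S$ the restriction of a
$2$-representation $\bM$ to $\cC_S$.

\subsection{Coinduction}\label{s3.1}

For a finitary $2$-representation $\bN$ of $\cC_S$ and an object $\tj\in\cC$, put
\begin{displaymath}
\bN^{+}(\tj):=\Hom_{\cC_S}(\mathbf{P}_{\tj}|_S,\bN).
\end{displaymath}
Precomposition, $(\rF\Phi)(\rH):=\Phi(\rH\rF)$, makes $\bN^+$ a $2$-representation of
$\cC$. By the Yoneda lemma, $\bN^+|_S$ is equivalent to $\bN$. Each $\bN^+(\tj)$ is
idempotent complete, as idempotents can be split objectwise. Its morphism spaces are
finite dimensional, as a modification is determined by its values on additive generators
of the categories $\cC(\tj,\ti)$, where $\ti\in S$.

Let $\bN^{\circ}(\tj)$ be the additive closure in $\bN^+(\tj)$ of all $\rF\Phi$, where
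$\ti\in S$, $\rF\in\cC(\ti,\tj)$ and $\Phi\in\bN^+(\ti)$. Here it suffices to take one
additive generator $\rF$ and one additive generator $\Phi$ for each $\ti$. Thus $\bN^{\circ}$
is a finitary $2$-representation of $\cC$ with $\bN^{\circ}|_S=\bN^+|_S\simeq\bN$.
Equivalent $\bN$ give equivalent $\bN^\circ$.

\begin{lemma}\label{lemcoind}
If $\bN$ is simple transitive, then so is $\bN^{\circ}$.
\end{lemma}

\begin{proof}
Let $\theta\neq 0$ be a morphism in $\bN^\circ(\tj)$. Then $\theta_{\rH}\neq 0$, for some
$\ti\in S$ and $\rH\in\cC(\tj,\ti)$. Since $(\rH\theta)_{\mathbbm{1}_{\ti}}=\theta_{\rH}$, the
invariant ideal generated by $\theta$ is non-zero on $\bN^{\circ}|_S\simeq\bN$. It therefore
contains all of $\bN^{\circ}|_S$, hence the identities of all the objects $\rF\Phi$ above,
hence everything.
\end{proof}

\subsection{Adjunctions}\label{s3.2}

Call two objects $\ti$ and $\tj$ {\em linked} if there are additive generators of
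$\cC(\ti,\tj)$ and of $\cC(\tj,\ti)$, one of which is left adjoint to the other.
This relation is symmetric.

\begin{lemma}\label{lemff}
Let $\ti$ and $\tj$ be linked, and let $\bM$ be a simple transitive $2$-representation of $\cC$
with $\bM(\ti)\neq 0$ and $\bM(\tj)\neq 0$. Let $\Theta\colon\bM\to\bL$ be a strict
transformation to any $2$-representation. Then $\Theta_{\ti}$ is fully faithful if and only
if $\Theta_{\tj}$ is.
\end{lemma}

\begin{proof}
By symmetry, assume that the generator $\rP\in\cC(\ti,\tj)$ is left adjoint to the generator
$\rQ\in\cC(\tj,\ti)$, with unit $\eta$. For $X\in\bM(\ti)$ and $Y\in\bM(\tj)$, we have a
commutative square
\begin{displaymath}
\xymatrix{
\Hom(\rP X,Y)\ar[rr]^{\sim}\ar[d]_{\Theta_{\tj}}&&\Hom(X,\rQ Y)\ar[d]^{\Theta_{\ti}}\\
\Hom(\rP\,\Theta_{\ti}X,\Theta_{\tj}Y)\ar[rr]^{\sim}&&\Hom(\Theta_{\ti}X,\rQ\,\Theta_{\tj}Y)
}
\end{displaymath}
whose rows are the adjunction isomorphisms $f\mapsto\rQ(f)\circ\eta$.
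By \eqref{eqtrans}, each object of $\bM(\tj)$ is a summand of some $\rP X$. So $\Theta_{\tj}$
is fully faithful exactly when the left arrow is bijective for all $X$ and $Y$.
Likewise, each object of $\bM(\ti)$ is a summand of some $\rQ Y$. So $\Theta_{\ti}$ is fully
faithful exactly when the right arrow is bijective for all $X$ and $Y$.
\end{proof}

\subsection{The restriction theorem}\label{s3.3}

\begin{theorem}\label{thmres}
Assume that each object in $S$ is linked to each object outside $S$. Then restriction is a
bijection from the equivalence classes of simple transitive $2$-representations $\bM$ of $\cC$
with $\bM|_S\neq 0$ to the equivalence classes of simple transitive $2$-representations of
$\cC_S$. Its inverse is $\bN\mapsto\bN^{\circ}$.
\end{theorem}

\begin{proof}
Let $\bM$ be simple transitive with $\bN:=\bM|_S\neq 0$. In view of
Subsection~\ref{s3.1}, we only have to show that $\bN$ is simple transitive and that
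$\bM\simeq\bN^{\circ}$.

Let $\mathbf{I}$ be a non-zero $\cC_S$-invariant ideal of $\bN$. Sums of morphisms
$g\circ\rF(f)\circ h$, with $f\in\mathbf{I}$ and $\rF$ starting in $S$, form a non-zero
invariant ideal of $\bM$. Hence every morphism of $\bM$ is such a sum. For a morphism
of $\bN$, the $1$-morphisms $\rF$ also end in $S$, so the sum lies in $\mathbf{I}$.
Thus $\bN$ is simple transitive.

The formula $X\mapsto(\rH\mapsto\rH X)$ defines a strict transformation
$\Theta\colon\bM\to\bN^+$. For $\ti\in S$, the functor $\Theta_{\ti}$ is an equivalence by the
Yoneda lemma. For $\tj\notin S$, the functor $\Theta_{\tj}$ is fully faithful. This is trivial
if $\bM(\tj)=0$, and otherwise follows from Lemma~\ref{lemff}, applied with any $\ti\in S$
such that $\bM(\ti)\neq0$. As $\bM(\tj)$ is idempotent complete, the essential image of
$\Theta_{\tj}$ is closed under sums and summands. By \eqref{eqtrans}, it is the additive closure
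of the objects $\Theta_{\tj}(\rF X)=\rF\,\Theta_{\ti}(X)$ with $\ti\in S$. This is $\bN^{\circ}(\tj)$.
\end{proof}

\section{Symmetric bimodules and their simple transitive $2$-representations}\label{s4}

\subsection{The $2$-category $\cG_A$}\label{s4.1}

Let $G$ be a finite group whose order is invertible in $\Bbbk$, acting by automorphisms on
an algebra $A\neq 0$. An $A$-$A$-bimodule $M$ with a linear action of $G$ is
{\em equivariant} if $g(amb)=g(a)g(m)g(b)$. Tensor products carry the diagonal action.
By averaging over $G$, an equivariant surjection splits equivariantly as soon as it splits
as a map of bimodules, and similarly for one-sided modules.

For a bimodule $M$ and $\varphi\in G$, let ${}^{\varphi}M^{\varphi}$ be $M$ with the action
$a\cdot m\cdot b=\varphi(a)m\varphi(b)$. The bimodule
\begin{displaymath}
\Ind(M):=\bigoplus_{\varphi\in G}{}^{\varphi}M^{\varphi}
\end{displaymath}
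is equivariant, with $g$ mapping the summand $\varphi$ identically onto the summand
$\varphi g^{-1}$. A bimodule map from $M$ to an equivariant bimodule extends uniquely to
an equivariant map from $\Ind(M)$. In particular, $\Ind(A)\cong A\otimes\Bbbk[G]$, and an
equivariant bimodule $M$ is a summand of $\Ind(M)$.

Let $A=A_1\times\dots\times A_n$ be the finest decomposition into $G$-stable factors.
The $2$-category $\cG_A$ has objects $\mathtt{1},\dots,\mathtt{n}$. The category
$\cG_A(\tj,\ti)$ consists of the equivariant $A_i$-$A_j$-bimodules whose underlying bimodule
is in the additive closure of $A\oplus(A\otimes A)$, with equivariant bimodule maps.
Composition is $\otimes_A$. The $1$-morphisms make up the additive closure of
$\Ind(A)\oplus\Ind(A\otimes A)$, so $\cG_A$ is finitary. Note that $\cG_{\Bbbk}=\Rep(G)$.

We call a $1$-morphism $\rF$ {\em projective} if its underlying bimodule is projective.
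In this case, averaging shows that
\begin{equation}\label{eqproj}
\rF\text{ is a summand of }A\otimes\rF\otimes A,
\end{equation}
where the middle factor is viewed as a $G$-module only.

\subsection{Comparison with symmetric bimodules}\label{s4.2}

Let us check that this is the $2$-category of \cite[Subsections~3.1--3.3]{MMZ2}.
There one starts from the category $\mathcal{X}$ of bimodules with morphism spaces
$\bigoplus_{\varphi}\Hom_{A\text{-}A}(M,{}^{\varphi}N^{\varphi})$. Such a space is the space of
equivariant maps $\Ind(M)\to\Ind(N)$, a tuple $(f_\varphi)$ corresponding to the matrix
$(f_{\sigma\varphi^{-1}})_{\sigma,\varphi}$. Composition in $\mathcal{X}$ is multiplication of
these matrices. Hence $\Ind$ identifies the idempotent completion $\tilde{\mathcal{X}}$ with
the category of equivariant bimodules.

The tensor product in $\mathcal{X}$ is $M\otimes_{\mathcal{X}}N=M\otimes_A\Ind(N)$, and
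$f\otimes_{\mathcal{X}}f'$ is the restriction of $\Ind(f)\otimes\Ind(f')$ to it. So the
inclusion into $\Ind(M)\otimes_A\Ind(N)$ extends to a natural isomorphism
$\Ind(M\otimes_{\mathcal{X}}N)\cong\Ind(M)\otimes_A\Ind(N)$. The functor which \cite{MMZ2}
attaches to $X\in\tilde{\mathcal{X}}$ is, by definition, $\Ind(X)\otimes_A{}_-$, and
horizontal composition is composition of these functors, that is, $\otimes_A$. Finally, $X$ is
taken from the additive closure of $A\oplus(A\otimes A)$ in $\tilde{\mathcal{X}}$, which gives
exactly our $1$-morphisms.

\subsection{Independence of the algebra}\label{s4.3}

\begin{proposition}\label{propred}
There is a canonical bijection between the equivalence classes of simple transitive
$2$-representations of $\Rep(G)$ and the equivalence classes of those simple transitive
$2$-representations of $\cG_A$ in which some projective $1$-morphism acts non-trivially.
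\end{proposition}

\begin{proof}
Let $\cC:=\cG_{\Bbbk\times A}$, with the factor $\Bbbk$ corresponding to an object $\tz$.
Then $\cC_{\{\tz\}}=\Rep(G)$ and $\cC_{\{\mathtt{1},\dots,\mathtt{n}\}}=\cG_A$.
For $i\geq 1$, the categories $\cC(\tz,\ti)$ and $\cC(\ti,\tz)$ consist of the equivariant
projective left and right $A_i$-modules, respectively, and $\Hom_{A_i}({}_-,A_i)$ is a duality
between them. Thus, if $\rP$ is an additive generator of the former, then
$\rQ:=\Hom_{A_i}(\rP,A_i)$ is an additive generator of the latter. The usual unit and counit
\begin{displaymath}
\Bbbk\to\End_{A_i}(\rP)\cong\rQ\otimes_{A_i}\rP,\quad 1\mapsto\id_{\rP},\qquad\qquad
\rP\otimes\rQ\to A_i,\quad p\otimes q\mapsto q(p),
\end{displaymath}
are equivariant, so $\rP$ is left adjoint to $\rQ$ in $\cC$. Hence $\tz$ is linked to each $\ti$,
and Theorem~\ref{thmres} applies both to $S=\{\tz\}$ and to $S=\{\mathtt{1},\dots,\mathtt{n}\}$.

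It remains to see that a $2$-representation $\bM$ of $\cC$ satisfies $\bM(\tz)\neq 0$ if and only
if some projective $1$-morphism of $\cG_A$ acts non-trivially. If $\bM(\tz)=0$, then all of
these act as zero by \eqref{eqproj}, since $A\otimes\rF\otimes A$ is a sum of $1$-morphisms
factoring through $\tz$. Conversely, the unit above splits by Maschke's theorem, so
$\mathbbm{1}_{\tz}$ is a summand of $\rQ(\rP\rQ)\rP$. Hence $\bM(\tz)\neq 0$ forces the projective
$1$-morphism $\rP\rQ$ to act non-trivially.
\end{proof}

\subsection{The algebra of functions on $G$}\label{s4.4}

By a {\em pair} $(K,\omega)$ we mean a subgroup $K$ of $G$ together with a class
$\omega\in H^2(K,\Bbbk^*)$. The group $G$ acts on pairs by conjugation, and this action is
trivial if $G$ is abelian.

\begin{proposition}[cf.\ \cite{Os}]\label{propfun}
Equivalence classes of simple transitive $2$-representations of $\Rep(G)$ are in canonical
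bijection with conjugacy classes of pairs $(K,\omega)$.
\end{proposition}

\begin{proof}
Let $G$ act on the algebra of $G\times G$ matrices by $g(e_{x,y})=e_{gx,gy}$, where the
$e_{x,y}$ are the matrix units, and let $D$ be the subalgebra of diagonal matrices.
All $D$-$D$-bimodules are projective. By Proposition~\ref{propred}, we may therefore
replace $\Rep(G)$ by $\cG_D$, which has one object.

For $h\in G$, let $T_h$ be the span of $\{e_{x,xh}:x\in G\}$. The $T_h$ are pairwise
non-isomorphic simple equivariant bimodules. For any equivariant bimodule $M$, the map
$e_{x,xh}\otimes m\mapsto x(m)$ is an isomorphism
$\bigoplus_h T_h\otimes e_{1,1}Me_{h,h}\cong M$, where $G$ acts on the $T_h$ only.
Matrix multiplication gives associative isomorphisms
$\mu_{g,h}\colon T_g\otimes_D T_h\to T_{gh}$. So a finitary $2$-representation of $\cG_D$ is a
finitary category with autoequivalences $T_g$ and associative isomorphisms
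$\mu_{g,h}\colon T_gT_h\to T_{gh}$. The radical of the category is invariant under
autoequivalences. Hence the $2$-representation is simple transitive if and only if the category
is semisimple and $G$ acts transitively on the set $\Omega$ of isomorphism classes of its simple
objects.

In this case, choose representatives $X_s$, for $s\in\Omega$, and isomorphisms
$u_{g,s}\colon T_gX_s\to X_{gs}$. Then $\mu$ is encoded by the function
$c\colon G\times G\to\mathrm{Map}(\Omega,\Bbbk^*)$ given by
\begin{equation}\label{eqcoc}
u_{gh,s}\circ(\mu_{g,h})_{X_s}=c(g,h)(ghs)\cdot u_{g,hs}\circ T_g(u_{h,s}).
\end{equation}
Associativity of $\mu$ is the $2$-cocycle condition for $c$. Every cocycle occurs, since
\eqref{eqcoc} can be used to define $\mu$ on $\Omega$-graded vector spaces. An equivalence
$\Phi$ between two such $2$-representations amounts to an isomorphism of their $G$-sets
together with scalars describing the isomorphisms $\Phi T_gX_s\cong T_g\Phi X_s$.
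Compatibility with $\mu$ says that these scalars form a $1$-cochain whose coboundary is the
ratio of the two cocycles. Thus equivalence classes correspond to isomorphism classes of
transitive $G$-sets $\Omega$ equipped with a class in $H^2(G,\mathrm{Map}(\Omega,\Bbbk^*))$.

Let $K$ be the stabilizer of a point $s\in\Omega$. By Shapiro's lemma, restriction to $K$
followed by evaluation at $s$ is an isomorphism
$H^2(G,\mathrm{Map}(\Omega,\Bbbk^*))\cong H^2(K,\Bbbk^*)$. Replacing $s$ by $gs$ conjugates the
resulting pair by $g$, because $G$ acts trivially on its own cohomology. For these two facts,
see \cite[Sections~III.6 and~III.8]{Br}. The claim follows.
\end{proof}

\subsection{Two-sided cells}\label{s4.5}

In this subsection and the next, we make the standing assumption of \cite[Subsection~3.3]{MMZ2}
that each $A_i$ is an indecomposable algebra which is not simple. Then $A_i$ is not projective
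as a bimodule, for otherwise all $A_i$-modules would be projective. The center of $A_i$ is
$\Bbbk\oplus\mathfrak{m}_i$, with $\mathfrak{m}_i$ a nilpotent $G$-stable ideal. So, for
$G$-modules $V$ and $W$,
\begin{equation}\label{eqhom}
\Hom_{\cG_A}(A_i\otimes V,A_i\otimes W)=
\Hom_G(V,W)\oplus\big(\mathfrak{m}_i\otimes\Hom_{\Bbbk}(V,W)\big)^G.
\end{equation}
In particular, $A_i\otimes V$ is indecomposable if $V$ is simple. Let $\mathcal{J}_{\ti}$ be the set
of isomorphism classes of these $1$-morphisms, and $\mathcal{J}_0$ that of the indecomposable
projective $1$-morphisms.

\begin{lemma}\label{lemcells}
The two-sided cells of $\cG_A$ are $\mathcal{J}_0,\mathcal{J}_{\mathtt{1}},\dots,\mathcal{J}_{\mathtt{n}}$,
and $\mathcal{J}_0$ is the greatest.
\end{lemma}

\begin{proof}
Since $\Ind(A)\cong A\otimes\Bbbk[G]$, the Krull--Schmidt theorem shows that these sets contain all
indecomposable $1$-morphisms. A composite with a projective factor is projective, and
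$(A_i\otimes V)\otimes_A(A_i\otimes W)\cong A_i\otimes V\otimes W$. So no cell meets two of the sets.
For $V\neq0$, the trivial module is a summand of $V\otimes V^*$. Hence $W$ is a summand of
$V\otimes V^*\otimes W$, and $\mathcal{J}_{\ti}$ is a cell. Similarly, for any non-zero $\rF$ and any
projective $\rF'$, the composite
\begin{displaymath}
(A\otimes A)\otimes_A\rF\otimes_A(A\otimes\rF^*\otimes\rF'\otimes A)\cong
A\otimes\rF\otimes\rF^*\otimes\rF'\otimes A
\end{displaymath}
has $\rF'$ as a summand by \eqref{eqproj}. Here $\rF^*$ is the dual $G$-module.
Thus $\mathcal{J}_0$ is the greatest cell.
\end{proof}

\subsection{The classification}\label{s4.6}

For abelian $G$, the following statement contains \cite[Theorem~17]{MMZ2}.

\begin{theorem}\label{thmmain}
Let $G$ be a finite group of order invertible in $\Bbbk$, acting on a finite dimensional algebra
$A$ whose indecomposable factors are $G$-stable and not simple. Let $\mathcal{J}$ be any two-sided
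cell of $\cG_A$. Then the equivalence classes of simple transitive $2$-representations of $\cG_A$
with apex $\mathcal{J}$ correspond canonically and bijectively to the conjugacy classes of pairs
$(K,\omega)$, where $K\leq G$ and $\omega\in H^2(K,\Bbbk^*)$. If $G$ is abelian, they correspond to
the pairs themselves.
\end{theorem}

\begin{proof}
For $\mathcal{J}=\mathcal{J}_0$, combine Propositions~\ref{propred} and~\ref{propfun}.

Let $\mathcal{J}=\mathcal{J}_{\ti}$. Denote by $\cI$ the collection of $2$-morphisms
$\alpha\colon\rF\to\rF'$ such that, for all $j$, every composite
$A_j\to\rF\xrightarrow{\alpha}\rF'\to A_j$ of bimodule maps, equivariant or not, lies in
$\mathfrak{m}_j$. As $A_j$ is not projective, $\cI$ contains all $2$-morphisms factoring through
projective $1$-morphisms. It is a $2$-ideal because, after forgetting $G$, tensoring $\alpha$ with
a $1$-morphism gives a direct sum of copies of $\alpha$ and a map between projective bimodules.
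In \eqref{eqhom}, the ideal $\cI$ is the second summand. Hence the functors
$V\mapsto A_j\otimes V$ identify $\cG_A/\cI$ with the disjoint union of $n$ copies of $\Rep(G)$.
By Proposition~\ref{propfun}, it now suffices to show that every simple transitive $\bM$ with apex
$\mathcal{J}_{\ti}$ annihilates $\cI$.

Projective $1$-morphisms act as zero on $\bM$, so $\bM$ is concentrated at $\ti$ by
\eqref{eqtrans}. Let $X$ be an additive generator of $\bM(\ti)$. The morphisms which factor
through $\alpha_X$, for some $\alpha$ in $\cI(\ti,\ti)$, form an invariant ideal, since $\cI$ is closed
under direct sums and horizontal composition. Suppose that $\bM$ does not annihilate $\cI$. Then this
ideal is non-zero, so
\begin{displaymath}
\id_X=f\circ\alpha_X\circ g
\end{displaymath}
for some $f$, $g$ and some $\alpha$ in $\cI(\ti,\ti)$. Discarding projective summands, we may assume
that $\alpha$ is a map $A_i\otimes V\to A_i\otimes W$, which then has coefficients in $\mathfrak{m}_i$.
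For any $2$-morphism $\beta\colon\rH\to\rH'$ in $\cG_A(\ti,\ti)$, naturality gives
\begin{displaymath}
\beta_X=\beta_X\circ\rH(f\circ\alpha_X\circ g)=
\rH'(f)\circ(\beta\circ_{\mathrm{h}}\alpha)_X\circ\rH(g).
\end{displaymath}
So $\beta_X\neq0$ implies $(\beta\circ_{\mathrm{h}}\alpha)_X\neq 0$. By induction, all horizontal powers
of $\alpha$ are non-zero. But the $m$-th power has coefficients in $\mathfrak{m}_i^m$, which vanishes
for large $m$. This contradiction completes the proof.
\end{proof}

\subsection{The $2$-representation attached to a pair}\label{s4.7}

Although it is not needed for the proof, the bijection is easy to make explicit. Fix $K$ and a normalized
cocycle $\omega$. For an algebra $C$ with an action of $G$, let $\mathcal{M}(C)$ be the category of
projective $C$-modules $X$ equipped with invertible linear operators $\rho_k$, for $k\in K$, such that
\begin{displaymath}
\rho_k(cx)=k(c)\rho_k(x)\qquad\text{and}\qquad\rho_k\rho_l=\omega(k,l)\rho_{kl}.
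\end{displaymath}
By averaging, these are the projective modules over the crossed product of $C$ and $K$ twisted by
$\omega$. The $1$-morphisms of $\cG_C$ act by tensoring over $C$, with $K$ acting diagonally.

\begin{proposition}\label{propexpl}
In Theorem~\ref{thmmain}, the pair $(K,\omega)$ corresponds to $\mathcal{M}(A)$ for the apex
$\mathcal{J}_0$. For the apex $\mathcal{J}_{\ti}$, it corresponds to the $2$-representation
$\mathcal{M}(\Bbbk)$ of $\Rep(G)$, placed at $\ti$.
\end{proposition}

\begin{proof}
For any $C$, the $2$-representation $\mathcal{M}(\Bbbk\times C)$ of $\cG_{\Bbbk\times C}$ is simple
transitive. Indeed, forgetting the action of $C$ is faithful and is given by $1$-morphisms, and
$\mathcal{M}(\Bbbk)$ is semisimple. So a non-zero invariant ideal contains $\id_X$, for some simple
$X\in\mathcal{M}(\Bbbk)$. Each $Y\in\mathcal{M}(\Bbbk)$ is a summand of
$\Ind_K^G(Y\otimes X^*)\otimes X$, and each $Y\in\mathcal{M}(C)$ is a summand of $C\otimes Y$, so the ideal
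is everything. Hence Proposition~\ref{propred} matches $\mathcal{M}(C)$ with $\mathcal{M}(\Bbbk)$.

It remains to compute the pair attached to $\mathcal{M}(D)$. Let $X$ be the twisted group algebra with
basis $\{v_k:k\in K\}$ and $v_kv_l=\omega(k,l)v_{kl}$. Let $e_{k,k}$ act as the projection onto $\Bbbk v_k$,
the remaining $e_{x,x}$ as zero, and $\rho_k$ as left multiplication by $v_k$. Then $X$ is simple and
$T_hX$ is supported on $Kh^{-1}$. For $k\in K$, the map $e_{lk^{-1},l}\otimes v_l\mapsto v_lv_k^{-1}$
is an isomorphism $T_kX\to X$. So the stabilizer of $X$ is $K$, and with these isomorphisms
\eqref{eqcoc} yields the cocycle $\omega$.
\end{proof}

\end{document}
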